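\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
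\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\mathsf m}

\title{The Malle--Bhargava principle for almost all discriminants of nilpotent fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many number fields with a given nilpotent Galois group of odd order are unramified outside a typical squarefree integer $N$. The answer is $(\log N)^{\xi+o(1)}$, where $\xi$ is the solution of an explicit entropy maximization problem. For an $\ell$-group with $\ell$ odd and with prescribed inertia, we prove that the count is asymptotic to the product of local masses for almost every $N$, provided that each quotient of the group satisfies an entropy inequality. If one of these inequalities is reversed, then the product of local masses is too large by a power of $\log N$ for almost every $N$. This last statement also holds for $2$-groups. The results are unconditional and there is no restriction on the nilpotency class.
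\end{abstract}

\section{Introduction}

The aim of this article is to decide when the Malle--Bhargava principle \cite{Bh,Ma} correctly counts the nilpotent number fields having \emph{one} given discriminant $D$. The principle says that this number should be proportional to a product of local masses. It is usually tested after summing over $D$. Shankar and Varma \cite{SV} verified it in this sense for Galois octic $D_4$-fields, and asked in general when and why it holds. For a nilpotent group, the product of local masses typically tends to infinity with the number of prime factors of $D$. One can therefore ask whether the principle is true without any summation.

Let $\ell$ be a prime and let $G$ be an $\ell$-group of order $n>1$. Let $C\subset G$ be a generating set which is stable under conjugation and under $g\mapsto g^u$ for $\ell\nmid u$. For $a\in(\Z/n)^\times$, put
\[
\cT_a:=\{(g,y)\in C\times G: ygy^{-1}=g^a\}.
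\]
This is the set of possible images of inertia and Frobenius at a prime $p\equiv a \bmod n$. Let $\cN$ be the set of squarefree positive integers $N$ prime to $\ell$ such that $\cT_p\ne\emptyset$ for all $p\mid N$. For $N\in\cN$, let $S(N)$ be the number of surjections $G_\Q\to G$ which are unramified at the primes not dividing $N$, and which send a generator of tame inertia at each $p\mid N$ into $C$. The corresponding product of local masses is
\[
\Mass(N):=\prod_{p\mid N}\frac{|\cT_p|}{|G|}.
\]
There are two main examples. If $C=G$, then $S(N)/|\Aut G|$ is the number of Galois $G$-fields unramified outside $N$. If $C$ is the set of elements of order $\ell$, then it is the number of Galois $G$-fields of absolute discriminant $N^{n(1-1/\ell)}$.

Let $\cA$ be the set of $a\in(\Z/n)^\times$ with $a\equiv1\bmod\ell$ and $\cT_a\neq\emptyset$. A \emph{profile} is a tuple $\mu=(\mu_a)_{a\in\cA}$, where $\mu_a$ is a probability measure on $\cT_a$. We write $\mu^*$ for the profile consisting of the uniform measures. For a quotient $Q$ of $G$, let $\mu_{a,Q}$ be the pushforward of $\mu_a$ to $Q\times Q$, and define
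\begin{equation}\label{eq:h}
h_Q(\mu):=\frac1{\varphi(n)}\sum_{a\in\cA}\bigl(\Ent(\mu_{a,Q})-\log|Q|\bigr),
\end{equation}
where $\Ent$ is Shannon entropy and $\varphi$ is Euler's function. ``Almost all $N$'' means all $N$ outside a subset of $\cN$ of relative density zero. Our first result is the following.

\begin{theorem}\label{main}
\begin{itemize}
\item[{\rm(a)}] If $\ell$ is odd and $h_Q(\mu^*)>0$ for every nontrivial quotient $Q$ of $G$, then
\[
S(N)\sim\Mass(N)\qquad\text{for almost all }N.
\]
\item[{\rm(b)}] If $\ell$ is any prime and $h_Q(\mu^*)<0$ for some quotient $Q$, then there is $\delta>0$ such that
\[
S(N)\le\Mass(N)(\log N)^{-\delta}\qquad\text{for almost all }N.
\]
\end{itemize}
\end{theorem}

Both cases occur. The Heisenberg group $G$ of order $\ell^3$, with $\ell$ odd, falls under (a). Thus for almost all squarefree $N$ composed of primes $p\equiv1\bmod\ell$, the number of Galois Heisenberg fields of discriminant $N^{\ell^2(\ell-1)}$ is asymptotic to
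\[
\frac1{|\Aut G|}\prod_{p\mid N}(\ell^2+\ell-2).
\]
On the other hand, the count by discriminant falls under (b) for a group of order $3^7$, and also for the relative $C_2^3\wr C_2$ of $D_4=C_2\wr C_2$. These examples are checked in \S6.

The reason for failure is a shortage of subfields. The mass can be concentrated on extensions whose $Q$-subfields have an unusual splitting behavior at the primes dividing $N$. The expected number of such subfields is about $(\log N)^{h_Q(\mu^*)}$, so when this exponent is negative, a typical $N$ has none. Our second result shows that this is the only effect on the exponent. Define
\[
\xi(G,C):=\max\{h_G(\mu): h_Q(\mu)\ge0\text{ for every quotient $Q$ of $G$}\}.
\]

\begin{theorem}\label{order}
\begin{itemize}
\item[{\rm(a)}] For any $\ell$, we have $S(N)\le(\log N)^{\xi(G,C)+o(1)}$ for almost all $N$. If no profile satisfies the constraints defining $\xi(G,C)$, then $S(N)=0$ for almost all $N$.
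\item[{\rm(b)}] If $\ell$ is odd and $C$ contains a central element of order $1$ or $\ell$, then $\xi(G,C)>0$ and
\[
S(N)=(\log N)^{\xi(G,C)+o(1)}\qquad\text{for almost all }N.
\]
\end{itemize}
\end{theorem}

The condition on $C$ in (b) holds in both of the main examples. Since a nilpotent group is the product of its Sylow subgroups $G_\ell$, we deduce:

\begin{corollary}\label{nilp}
Let $G$ be a nontrivial nilpotent group of odd order, and put $\xi=\sum_{\ell\mid\#G}\xi(G_\ell,G_\ell)$. For almost all squarefree $N$ prime to $|G|$, the number of Galois $G$-fields unramified outside $N$ is $(\log N)^{\xi+o(1)}$.
\end{corollary}

We point out two limitations. For $2$-groups we prove only upper bounds, since quadratic reciprocity produces correlations that we do not determine. Moreover, our theorems do not by themselves imply Malle's conjecture, because $\sum_{N\le X}\Mass(N)$ is in general dominated by integers with unusually many prime factors.

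\subsection{Background on relevant techniques}

On average over the discriminant, Kl\"uners--Malle \cite{KM} proved the weak form of Malle's conjecture for Galois nilpotent fields. Asymptotics for various nilpotent groups are obtained in \cite{KP,ALOWW,SV,AB}, and Loughran--Santens \cite{LS} have conjectured the leading constant in general.

The closest earlier results on individual discriminants are due to Alberts--Klys \cite{AK} and Klys \cite{Kl}. They count unramified extensions of a quadratic field whose Galois group over $\Q$ is a central extension of $\F_2^r$ by $\F_2$. When the unramified extension is nonabelian, they show that the normalized count converges in distribution to a point mass. For these groups the count is an explicit sum of Jacobi symbols, to which the method of Fouvry--Kl\"uners \cite{FK} applies.

In higher nilpotency class, Jacobi symbols are replaced by the arithmetic Milnor invariants of the ramified primes (see \cite{Mo}). These are the coefficients of the relations in Koch's presentation \cite{Ko} of a tame pro-$\ell$ Galois group, which Boston--Ellenberg \cite{BE} proposed to model as random. A single prime can enter such an invariant nonlinearly, so one cannot simply vary one prime and apply the Chebotarev density theorem. Smith \cite{Sm} met a similar difficulty for $2^\infty$-class groups, and overcame it by showing that alternating sums over cubes of primes are governed by Frobenius elements. Koymans--Smith \cite{KS} later proved a trilinear large sieve for R\'edei symbols. Our argument is built on these ideas.

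\subsection{Method of proof}

As in the parametrization of Koymans--Pagano \cite{KP}, we describe an extension by the images of fixed inertia generators. Any choice of these images defines a homomorphism from a free pro-$\ell$ group. It comes from a number field exactly when the images of certain Frobenius words satisfy the tame relations. The main step, Theorem \ref{thm:equi}, shows for odd $\ell$ that the Frobenius words at \emph{all} the primes dividing $N$ are jointly equidistributed, with an error smaller than any power of $1/\log N$.

To prove this, we expand along the lower central series and isolate the part of a Frobenius word that is multilinear in a few chosen primes. The Cauchy--Schwarz inequality removes everything else. Positivity lets us restrict to cubes on which the lower invariants cancel, and there the multilinear part comes from a Galois representation into a version of Milnor's reduced Magnus algebra \cite{Mi}. It remains to sum over one last prime $p$. This prime enters twice: through its own Frobenius, and through its effect on the Frobenius elements of the other primes. By Poitou--Tate duality, the second effect is governed by a Kummer extension. For odd $\ell$ this is independent of the first effect, for the same reason as in the Scholz--Reichardt theorem.

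Theorems \ref{main} and \ref{order} then follow from first and second moment estimates, carried out one profile at a time. The resulting variational formula has the same shape as the one in Derrida's generalized random energy model \cite{De}.

\medskip

The paper is organized as follows. In \S2, we parametrize tame $\ell$-extensions and collect the analytic tools. In \S3, we state the equidistribution theorem and reduce it to a sum over one prime, which is estimated in \S4. In \S5, we count the extensions with a given profile. Finally, in \S6, we prove the main results.

\section{Preliminaries}

We write $e(x)=\exp(2\pi ix)$ and $[k]=\{1,\dots,k\}$. Commutators are $[x,y]=xyx^{-1}y^{-1}$, and iterated commutators are left-normed. Homomorphisms and cocycles are continuous. Implied constants, and the word ``bounded'', depend only on the finite groups involved.

\subsection{Tame $\ell$-extensions of $\Q$}

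Let $\cG$ be the Galois group of the maximal pro-$\ell$ extension of $\Q$ unramified at $\ell$. Only primes $p\equiv1\bmod\ell$ ramify in it. For each such $p$, choose a decomposition group, a generator $\sigma_p\in\cG$ of its inertia group, and a Frobenius element $\tau_p$ in it. Let $F$ be the free pro-$\ell$ group on generators $x_p$ converging to $1$. The map $F\to\cG$ given by $x_p\mapsto\sigma_p$ is onto, because $\Q$ has no extension unramified at all primes. Fix lifts $y_p\in F$ of the $\tau_p$. The following is a form of Koch's presentation.

\begin{lemma}\label{lem:koch}
A homomorphism $\phi$ from $F$ to a finite $\ell$-group $\Gamma$ factors through $\cG$ if and only if $\phi(y_px_py_p^{-1})=\phi(x_p)^p$ for all $p$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $Z\subset\Gamma$ be central of order $\ell$. By induction, $\phi\bmod Z$ comes from some $\bar\phi:G_\Q\to\Gamma/Z$. The relations say that $\bar\phi$ lifts to $\Gamma$ locally at each $p\equiv1\bmod\ell$. At the other primes it is unramified, and so also lifts. A class in $H^2(\Q,\Z/\ell)$ which is trivial at all finite places is trivial, so there is a global lift. After twisting by a Dirichlet character with values in $Z$, this lift is unramified at $\ell$ and sends every $\sigma_p$ to $\phi(x_p)$.
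\end{proof}

It will be useful to randomize these choices. A \emph{framed prime} is a triple $\omega=(p,t,u)$ with $p\equiv1\bmod\ell$, $t\in F$ and $u\in\Z_\ell^\times$. We put
\[
x_\omega:=tx_p^ut^{-1},\qquad y_\omega:=ty_pt^{-1}.
\]
Replacing $x_p$ by $x_\omega$ for finitely many distinct primes gives another free basis of $F$. The relation at $p$ in Lemma \ref{lem:koch} is equivalent to the same relation for $(x_\omega,y_\omega)$.

\subsection{Families of squarefree integers}

Let $X$ be large and put $\cL=\log\log X$. A quantity is \emph{negligible} if it is $O(\exp(-c\cL^2))$ for some $c>0$. This property is preserved by taking bounded roots and by multiplying by $\exp(O(\cL))$.

Call a prime \emph{small} if it is at most $\exp(\cL^6)$, and \emph{large} otherwise. Partition $(\exp(\cL^6),\infty)$ into consecutive intervals $(x,(1+\cL^{-2})x]$. A \emph{box} is a subset of $\cN$ of the form
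\[
\Bigl\{N'\prod_{v\in V}p_v:\ p_v\in P_v\Bigr\},
\]
where $N'$ is a fixed integer with no prime factor $\equiv1\bmod\ell$, and where each $P_v$ lies in a class $a_v\in\cA$ and is of one of two kinds. Either $P_v$ is a single small prime, or it is the set of all primes in the class $a_v$ in one of the intervals. These small primes and intervals are required to be distinct. We call the index $v$ \emph{small} or \emph{large} accordingly. A large index is \emph{huge} if its interval lies above $\exp(\cL^{20})$. Distinct boxes are disjoint.

By the Landau--Page theorem, for a suitable $c>0$ at most one quadratic field of absolute discriminant at most $\exp(\cL^8)$ has a zeta function with a real zero exceeding $1-c\cL^{-8}$. If it exists, let $d_X$ be the prime-to-$\ell$ part of its absolute discriminant. Then $d_X\to\infty$ with $X$.

\begin{defn}
A box is \emph{regular} if it lies in $(X^{1/2},X]$, if
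\[
\Bigl|\#\{v:a_v=a\}-\frac{\cL}{\varphi(n)}\Bigr|\le\cL^{2/3}\quad(a\in\cA),\qquad\#\{v\text{ not huge}\}\le\cL^{2/3},
\]
and if $d_X$ (when it exists) does not divide the product of the primes attached to the small indices.
\end{defn}

\begin{lemma}\label{lem:boxes}
The regular boxes cover all but a proportion $o(1)$ of $\cN\cap[1,X]$.
\end{lemma}

\begin{proof}
By Landau's theorem, the counting function $\cN(x)$ of $\cN$ is asymptotic to $cx(\log x)^{\kappa-1}$ for some $c,\kappa>0$. For any set of primes $P$ that may divide elements of $\cN$, and for $1/2\le t\le2$, the standard upper bound for multiplicative functions \cite[Theorem 01]{HT} gives
\[
\sum_{N\in\cN,\,N\le X}t^{\#\{p\in P\,:\,p\mid N\}}\ll\cN(X)\exp\Bigl((t-1)\sum_{p\in P,\,p\le X}\frac1p\Bigr).
\]
Taking $t=1\pm\cL^{-1/2}$ and $t=2$ shows that the two counting conditions hold for almost all $N$. The multiples of $d_X$ have proportion $O(1/d_X)$.

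Next consider pairs of large primes $p<p'$ in the same interval. The sum of $1/pp'$ over all such pairs is $o(1)$, and over those with $pp'>X^{1/2}$ it is $o(1/\log X)$. Bounding the number of multiples of $pp'$ by $O(\cN(X)/pp')$ when $pp'\le X^{1/2}$, and by $X/pp'$ otherwise, we see that almost all $N$ lie in a box. Finally, two elements of a box with $|V|\le2\cL$ have ratio $1+O(1/\cL)$. So the condition of lying in $(X^{1/2},X]$ also removes a proportion $o(1)$.
\end{proof}

From now on we fix a regular box. All estimates are uniform in it. We let $\omega_v=(p_v,t_v,u_v)$, for $v\in V$, be independent random framed primes, with $p_v$ uniform in $P_v$ and with $t_v,u_v$ Haar distributed. We write $N$ for the resulting element of the box.

We will use the following theorem of Lemke Oliver--Smith \cite[\S1.2]{LOS}. Let $0<\epsilon<1$. A nontrivial Galois extension $K/\Q$ with absolute discriminant $\Delta_K$ is \emph{$\epsilon$-bad} if some faithful irreducible character $\chi$ of $\Gal(K/\Q)$ satisfies
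\[
\Bigl|\sum_{p\le x}\chi({\rm Frob}_p)\Bigr|\ge\frac{x}{\log x}\exp\bigl(-c(\epsilon)\sqrt{\log x}\bigr)\quad\text{for some }x\ge(\log\Delta_K)^{2+[K:\Q]/(2\epsilon)}.
\]
Here the sum is over unramified primes, and $c(\epsilon)=\min(\sqrt\epsilon/18,\,[K:\Q]^{-1/2}/29)$. Their theorem states that for $\Delta\ge3$, the number of $\epsilon$-bad fields of degree at most $d$ with $\Delta_K\le\Delta$ is at most
\begin{equation}\label{eq:LOS}
\Delta^{\epsilon(1+c_d(\log\log\Delta)^{-1/2})}(\log\Delta)^{c_d},
\end{equation}
where $c_d$ depends only on $d$.

\begin{lemma}\label{lem:cheb}
Fix $d$. There is a set $\cE$ of large primes, with $\bP(p_v\in\cE)$ negligible for every $v$, which has the following property. Let $L\supset\Q(\zeta_n)$ be Galois over $\Q$ of degree at most $d$. Suppose that $L$ is ramified at no more than $3\cL$ primes, all lying in $\{\ell\}\cup\bigcup_vP_v$ and none in $\cE$. Let $v$ be a large index, and suppose that either $v$ is huge or $L$ is unramified at all small primes other than $\ell$. Then, up to a negligible error, a random conjugate of ${\rm Frob}_{p_v}$ is uniformly distributed among the elements of $\Gal(L/\Q)$ sending $\zeta_n$ to $\zeta_n^{a_v}$.
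\end{lemma}

\begin{proof}
Take $\epsilon=\cL^{-2}$. A field of degree at most $d$ with at most $3\cL$ ramified primes, the largest being $p$, has discriminant $p^{O(\cL)}$. Let $\cE$ be the set of large $p$ arising in this way from $\epsilon$-bad fields. By \eqref{eq:LOS}, we have $\#\cE\cap[1,x]\le x^{1/2}$ for $x\ge\exp(\cL^6)$. This gives the first claim.

For the second, it suffices to show that for each nontrivial irreducible character $\chi$ of $\Gal(L/\Q)$, the sum of $\chi({\rm Frob}_p)$ up to an endpoint $x$ of the interval of $P_v$ is a negligible multiple of $x/\log x$. Let $K$ be the field cut out by $\chi$. If $K$ is ramified at a large prime, then it is not $\epsilon$-bad. The required bound follows, since $c(\epsilon)\sqrt{\log x}\gg\cL^2$ and $(\log\Delta_K)^{2+d/(2\epsilon)}=\exp(O(\cL^3))$. If $K$ is ramified only at $\ell$, then it belongs to a fixed finite set, and the classical estimate suffices.

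Otherwise $\log\Delta_K\ll\cL^7$ and $\log x\ge\cL^{20}$. The effective Chebotarev theorem \cite{LO} holds for $\log x\gg(\log\Delta_K)^2$, with error $O(x^\beta/\log x+x\exp(-c\sqrt{\log x}))$, where $\beta$ is a possible real zero of $\zeta_K$ exceeding $1-1/(4\log\Delta_K)$. By Stark's theorem \cite{St}, such a zero comes from a quadratic subfield. Regularity of the box then gives $1-\beta\gg\cL^{-8}$, which is enough.
\end{proof}

We use this lemma with one sufficiently large bounded value of $d$.

\subsection{An inequality for cubes}

Let $\Omega_1,\dots,\Omega_k$ be probability spaces, with $k\ge1$. A random \emph{cube} consists of independent points $\omega_j^0,\omega_j^1\in\Omega_j$ for $j\in[k]$. Its vertices are $\omega^\varepsilon=(\omega_j^{\varepsilon_j})_j$, for $\varepsilon\in\{0,1\}^k$. If $s$ depends only on the coordinates in $J\subset[k]$ and takes values in an abelian group, put
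\[
\partial_Js:=\sum_{\varepsilon\in\{0,1\}^J}(-1)^{|\varepsilon|}s(\omega^\varepsilon).
\]
For a complex function $f$, let $Df$ be the product of the $f(\omega^\varepsilon)$, conjugated when $|\varepsilon|$ is odd.

\begin{lemma}\label{lem:cube}
Let $f,\alpha_1,\dots,\alpha_k$ be functions on $\prod\Omega_j$ bounded by $1$, with $\alpha_j$ independent of the $j$th coordinate. Let $\kappa$ be a function taking at most $K$ values. For each nonempty $J\subset[k]$, let $s_J$ be a function of the coordinates in $J$ with values in a finite abelian group, and suppose that the product of the orders of these groups is at most $K$. Then
\[
\bigl|\E[\alpha_1\cdots\alpha_kf]\bigr|^{2^k}\le K^{2^{k+2}}\,\E\Bigl[Df\cdot\one(\kappa\text{ is constant on the cube})\prod_J\one(\partial_Js_J=0)\Bigr].
\]
\end{lemma}

\begin{proof}
Split the space into at most $K^2$ cells according to the values of $\kappa$ and of the $s_J$ with $J\ne[k]$. On each cell, apply Cauchy--Schwarz once in each coordinate, as in Gowers's box norm inequality. This bounds the left side by $K^{2^{k+1}}$ times the integral of $Df$ over the cubes on which all these functions are constant.

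Fix a direction $j$, and fix the pairs in the other directions. Each condition of the form ``$s$ is constant on the cube'' or ``$\partial_Js=0$'' is then either independent of $(\omega_j^0,\omega_j^1)$, or says that these two points lie in the same member of a family of disjoint sets. Also $Df$ has the form $f_1(\omega_j^0)\overline{f_1(\omega_j^1)}$. So under any collection of such conditions, the integral of $Df$ over $(\omega_j^0,\omega_j^1)$ is a sum of squares of absolute values.

For $J\ne[k]$, apply this with some $j\notin J$. Weakening ``$s_J$ is constant'' to ``$\partial_Js_J=0$'' can then only increase the integral. We do this for each such $J$ in turn. Finally, $\one(\partial_{[k]}s_{[k]}=0)$ is the average of $D(\chi\circ s_{[k]})$ over at most $K$ characters $\chi$. Every $\chi$ contributes a nonnegative amount, so inserting this condition costs at most a factor $K$.
\end{proof}

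\section{Frobenius elements at the ramified primes}

Let $\Gamma$ be a finite $\ell$-group of exponent dividing $n$. For $g=(g_v)\in\Gamma^V$, let $\phi:F\to\Gamma$ be the random homomorphism which sends $x_{\omega_v}$ to $g_v$ and kills $x_p$ for all other primes $p$. Put
\[
Y_v:=\phi(y_{\omega_v}),\qquad Y:=(Y_v)_{v\in V}.
\]

\begin{defn}
A \emph{local datum} is a pair $(g,y)\in\Gamma^V\times\Gamma^V$ with $y_vg_vy_v^{-1}=g_v^{a_v}$ for all $v$. An element of $\Gamma$ is \emph{frequent} if it equals $g_v$ for more than $|\Gamma|$ huge indices $v$.
\end{defn}

By Lemma \ref{lem:koch}, the homomorphisms $G_\Q\to\Gamma$ unramified outside $N$ are in bijection with the local data for which $Y=y$. In this section and the next, we prove the following result.

\begin{thm}\label{thm:equi}
Let $(g,y)$ be a local datum.
\begin{itemize}
\item[{\rm(a)}] If $\ell$ is odd and the frequent elements generate $\Gamma$, then $\bP(Y=y)-|\Gamma|^{-|V|}$ is negligible.
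\item[{\rm(b)}] If $\ell$ is any prime and the $g_v$ generate $\Gamma$, then $\bP(Y=y)\le|\Gamma|^{-|V|}\exp(O(\cL^{2/3}))$.
\end{itemize}
\end{thm}

In \S3.1, we reduce both parts to one character sum. We extract the multilinear part of this sum in \S3.2, and attach a Galois representation to it in \S3.3.

\subsection{Reduction to a character sum}

We treat the two parts together. Let $\Theta$ be the normal closure of the frequent elements, let $Q=\Gamma/\Theta$, and let $\bar\phi:F\to Q$ be the reduction of $\phi$. Let $\Theta=\Theta_1\supset\Theta_2\supset\cdots$ be the lower central series of $\Theta$, and put $\Theta_0=\Gamma$. We define a set $U\subset V$ and an event $E$ as follows.

In setting (a), we have $\Theta=\Gamma$. We take $U=V$ and let $E$ be the sure event.

In setting (b), let $W$ be the set of huge $v$ with $g_v\in\Theta$. We condition on the $\omega_v$ with $v\notin W$. This fixes the surjection $\bar\phi$. We may assume that $\bar\phi$ factors through $\cG$, since otherwise $Y\ne y$. At a negligible cost, we may also assume that none of the fixed primes lies in $\cE$. Choose a set $W_0\subset W$ consisting of $|\Gamma|+1$ occurrences of each frequent element. Put $U=W\setminus W_0$, so that $|V\setminus U|\ll\cL^{2/3}$. Let $E$ be the event that $Y_v\equiv y_v\bmod\Theta$ for all $v\in W_0$.

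In both settings, it suffices to prove that
\begin{equation}\label{eq:goal}
\bP(E,\ Y_v=y_v\text{ for all }v\in U)-\bP(E)\,|\Gamma|^{-|U|}\quad\text{is negligible.}
\end{equation}
We now regard $Y$ and $y$ as elements of $\Gamma^U$, which we filter by the normal subgroups
\[
\cY_k:=\prod_{v\in U\text{ large}}\Theta_k\times\prod_{v\in U\text{ small}}\Theta_{k+1}\qquad(k\ge0).
\]
The shift reflects the fact that a small prime cannot be varied. We have $\cY_0=\Gamma^U$, because $U$ has no small indices in setting (b). The quotient $\cY_k/\cY_{k+1}$ is abelian, except possibly when $k=0$ in setting (b).

\begin{prop}\label{prop:char}
Let $k\ge0$, with $k\ge1$ in setting {\rm(b)}. Let $\psi:\cY_k/\cY_{k+1}\to\Q/\Z$ be a nonzero homomorphism, and put $\Psi(Y)=\one(Yy^{-1}\in\cY_k)\,e(\psi(Yy^{-1}))$. Then $\E[\one_E\Psi(Y)]$ is negligible.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:equi}, assuming Proposition \ref{prop:char}]
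Let $\pi_k=\bP(E,\ Yy^{-1}\in\cY_k)$. By orthogonality of characters, $\pi_{k+1}-\pi_k/[\cY_k:\cY_{k+1}]$ is negligible for the $k$ covered by the proposition. The same holds for $k=0$ in setting (b). Indeed, the elements $\bar\phi(y_{\omega_v})$ with $v\in U$ are independent of each other and of $E$. They are uniform in $Q$ up to a negligible error, by Lemma \ref{lem:cheb} and because the field cut out by $\bar\phi$ is unramified at $\ell$, hence linearly disjoint from $\Q(\zeta_n)$. Combining these estimates gives \eqref{eq:goal}.
\end{proof}

\subsection{The multilinear part of a Frobenius word}

We begin the proof of Proposition \ref{prop:char}. Write $\psi=(\psi_v)$, with $\psi_v=0$ for $v\notin U$. The letter $s$ will denote a small index. Let $A$ be the $Q$-module $\Theta/\Theta_2$, and when $g_v\in\Theta$, let $X_v\in A$ be its class. Commutators induce multilinear maps $A^i\to\Theta_i/\Theta_{i+1}$ whose images generate. Since the frequent elements generate $A$ as a $Q$-module, we can choose $k+1$ distinct indices, which we relabel as $I=\{0,1,\dots,k\}$, in one of the following ways.

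\smallskip
\noindent\emph{Case 1: $\psi_s=0$ for all small $s$.} Then $k\ge1$. Choose a large index $0\in U$, huge indices $1,\dots,k$, and elements $\gamma_j\in Q$, such that
\begin{equation}\label{eq:case1}
\psi_0([\gamma_1X_1,\dots,\gamma_kX_k])\ne0.
\end{equation}
In setting (b), we take $1,\dots,k$ in $W_0$.

\smallskip
\noindent\emph{Case 2: $\psi_{s_0}\ne0$ for some small $s_0$.} This occurs only in setting (a). Choose huge indices $0,\dots,k$ with
\begin{equation}\label{eq:case2}
\psi_{s_0}([X_0,\dots,X_k])\ne0.
\end{equation}

We fix all the $\omega_v$ with $v\notin I$, and average only over $\omega_0,\dots,\omega_k$.

Take a copy $A_j$ of $A$ for each $j\in I$, and regard $X_j$ as an element of $A_j$. For $J\subset I$, let $R_J$ be the direct sum of the groups $A_{j_1}\otimes\cdots\otimes A_{j_i}$ over all orderings $(j_1,\dots,j_i)$ of $J$, with $R_\emptyset=\Z$. Then $R=\bigoplus_JR_J$ is a ring under concatenation, where a product with a repeated index is zero. The ideal $R^{(j)}=\bigoplus_{J\ni j}R_J$ has square zero. Put $R_+=\sum_jR^{(j)}$. The group $Q$ acts diagonally on $R$, and we form the finite $\ell$-group
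\[
\mathbb U:=(1+R_+)\rtimes Q.
\]
For $r\gamma\in\mathbb U$, we write $(r\gamma)_J$ for the component of $r$ in $R_J$. Define $\theta:F\to\mathbb U$ by sending $x_{\omega_j}$ to $1+X_j$ for $j\in I$, and every other basis element to its image in $Q$ under $\bar\phi$.

For nonempty $J$, define $\lambda_J:R_J\to\Theta_{|J|}/\Theta_{|J|+1}$ by sending $a_1\otimes\cdots\otimes a_i$ to $[a_1,\dots,a_i]$ if the ordering begins with $\min J$, and to $0$ otherwise. Then $\lambda_J$ takes any Lie bracket in $R$ with one entry from each $A_j$, $j\in J$, to the corresponding commutator. Indeed, by the Jacobi identity it suffices to check this for left-normed brackets beginning with $\min J$, where it is clear.

Call a function of $(\omega_0,\dots,\omega_k)$ \emph{degenerate} if it takes boundedly many values and is independent of at least one $\omega_j$.

\begin{lemma}\label{lem:multi}
Let $J\subset I$ be nonempty, and let $w\in F$ be independent of the $\omega_j$ with $j\in J$. Then $\phi(w)=bw'$ with $b\in\Theta_{|J|}$, where both $w'$ and $(b\bmod\Theta_{|J|+1})-\lambda_J(\theta(w)_J)$ are determined by boundedly many degenerate functions.
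\end{lemma}

\begin{proof}
For $J'\subset J$, let $d_{J'}$ be the endomorphism of $F$ which kills $x_{\omega_j}$ for $j\in J'$ and fixes the other basis elements. Then $\phi d_{J'}$ and $\theta d_{J'}$ do not depend on the $\omega_j$ with $j\in J'$. Apply to $w$ the operations $z\mapsto z\,d_j(z)^{-1}$, once for each $j\in J$, and call the result $\beta$. Then $d_j\beta=1$ for all $j\in J$. Moreover $w=\beta w''$, where $w''$ is a fixed word in the $d_{J'}w$ with $J'\neq\emptyset$. We take $b=\phi(\beta)$ and $w'=\phi(w'')$.

We work modulo the ideals $R^{(j)}$ with $j\notin J$. We claim that $\theta(\beta)\in1+R_J$, and that $\phi(\beta)$ lies in $\Theta_{|J|}$ and has class $\lambda_J(\theta(\beta)_J)$. This proves the lemma, since then $\theta(w)_J=\theta(\beta)_J+\theta(w'')_J$.

Only finitely many homomorphisms to finite groups are involved in the claim, so we may assume that $w$ is a finite word in the basis. In the abstract free group on the basis, let $F'$ be the normal closure of the $x_{\omega_j}$ with $j\in J$. It contains $\beta$, and it is free on the conjugates of these $x_{\omega_j}$ by words in the other generators. Since every $d_j$ kills $\beta$, each nonconstant monomial in the Magnus expansion of $\beta\in F'$ involves every $j\in J$. Hence, modulo the $(|J|+1)$st term of the lower central series of $F'$, the element $\beta$ is a product of commutators of length $|J|$ and their inverses, each having one entry for each $j\in J$. For such a commutator the claim is the property of $\lambda_J$ noted above.
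\end{proof}

Apply the lemma to $w=y_{\omega_v}$ and $J=I\setminus\{v\}$, for each $v\in U$. (If $k=0$, we omit $v=0$, since $\Psi$ does not then depend on $Y_0$.) The resulting tuple $b$ lies in $\cY_k$, and $\Psi(bY')=e(\psi(b))\Psi(Y')$ for all $Y'$. The large indices outside $I$ contribute nothing to $\psi(b)$. Put
\[
\Lambda_i(r):=\psi_i\lambda_{I\setminus\{i\}}(r_{I\setminus\{i\}})\quad(i\in I),\qquad\Lambda_s(r):=\psi_s\lambda_I(r_I),
\]
with $\Lambda_0=0$ if $k=0$. We conclude that
\begin{equation}\label{eq:T}
\Psi(Y)=e(T)\,\Psi',\qquad T:=\sum_{i\in I}\Lambda_i(\theta(y_{\omega_i}))+\sum_s\Lambda_s(\theta(y_{\omega_s})),
\end{equation}
where $|\Psi'|\le1$ and $\Psi'$ is determined by $O(\cL)$ degenerate functions.

In Case 2 we need one further reduction. Let $\lk_{sj}\in\Z_\ell$ be the exponent of $x_{\omega_j}$ in the image of $y_{\omega_s}$ in $F^{\rm ab}$. For $j\in[k]$, consider the following condition on $\omega_j$, which is vacuous in Case 1:
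\begin{equation}\label{eq:link}
\sum_s\lk_{sj}\,\psi_s([g_j,\gamma])=0\qquad\text{for all }\gamma\in\Theta_k.
\end{equation}

\begin{lemma}\label{lem:frame}
The tuples for which \eqref{eq:link} fails for some $j\in[k]$ contribute zero to $\E[\one_E\Psi(Y)]$.
\end{lemma}

\begin{proof}
We may assume that we are in Case 2, so that $\Theta=\Gamma$. Condition \eqref{eq:link} does not involve $t_j$. Fix all the data except $t_j$, and suppose that the condition fails for $\gamma$. Choose a word $w$ in the $x_{\omega_v}$ with $v\notin I$ such that $\phi(w)=\gamma$. The substitution $t_j\mapsto wt_j$ preserves Haar measure. It changes the value of $\phi$ on the old generator $x_{\omega_j}$ to $\gamma^{-1}g_j\gamma$, which is $g_j[g_j,\gamma]$ modulo $\Theta_{k+2}$. So it preserves every $Y_v$ modulo $\Theta_{k+1}$, and it multiplies $Y_s$ by $[g_j,\gamma]^{\lk_{sj}}$ modulo $\Theta_{k+2}$. Thus $\Psi(Y)$ is multiplied by a constant different from $1$.
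\end{proof}

Splitting according to the values of the degenerate functions in \eqref{eq:T}, we write $\E[\one_E\Psi(Y)]$ as a sum of $\exp(O(\cL))$ expressions
\begin{equation}\label{eq:cyl}
\E[\alpha_0\alpha_1\cdots\alpha_k\,e(T)],
\end{equation}
where $|\alpha_j|\le1$ and $\alpha_j$ is independent of $\omega_j$. We may assume that $\alpha_0$ vanishes unless each $\omega_j$ with $j\in[k]$ satisfies \eqref{eq:link} and
\begin{equation}\label{eq:tame}
\bar\phi(y_{\omega_j})X_j=p_jX_j.
\end{equation}
Indeed, since $(g,y)$ is a local datum, \eqref{eq:tame} is automatic in setting (a) and follows from $E$ in setting (b).

\subsection{The Galois representation attached to a cube}

Suppose that in the definition of $\theta$ we replace $1+X_j$ by $1+Z_j$, for arbitrary $Z_j\in R^{(j)}$. Since $R^{(j)}$ has square zero, expanding a word shows that the image of $w\in F$ is
\[
\Bigl(\sum_{J\subset I}\sm_J(w;\omega)(Z)\Bigr)\bar\phi(w).
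\]
Here $\sm_\emptyset=1$, and $\sm_J(w;\omega)(Z)$ is an integral combination of products containing one $Q$-conjugate of $Z_j$ for each $j\in J$. The multi-additive map $\sm_J(w;\omega)$ depends only on $w$ and on the $\omega_j$ with $j\in J$, as one sees by setting the other $Z_j$ equal to zero.

Now suppose that for some indices $j$ we use two framed primes $\omega_j^0,\omega_j^1$ over distinct primes, and send $x_{\omega_j^\varepsilon}$ to $1+Z_j^\varepsilon$. In the expansion, a nonzero term uses at most one of these two generators for each $j$. So the image of $w$ is
\begin{equation}\label{eq:expand}
\Bigl(\sum_{J\subset I}\sum_{\varepsilon}\sm_J(w;\omega^\varepsilon)(Z^\varepsilon)\Bigr)\bar\phi(w),
\end{equation}
where $\varepsilon$ runs over the ways of choosing one framed prime for each $j\in J$.

Let $\kappa(\omega_1,\dots,\omega_k)$ be the collection of all the maps $\sm_J(y_{\omega_v};\omega)$ with $v\in V\setminus\{0\}$ and $J\subset[k]\setminus\{v\}$. It takes $\exp(O(\cL))$ values.

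\begin{defn}
A cube $(\omega_j^0,\omega_j^1)_{j\in[k]}$ is \emph{good} if its $2k$ primes are distinct and lie outside $\cE$, if each $\omega_j^\varepsilon$ satisfies \eqref{eq:link} and \eqref{eq:tame}, and if $\kappa$ is constant on it. For a good cube, define $\rho:F\to\mathbb U$ by
\[
\rho(x_{\omega_j^\varepsilon})=1+(-1)^\varepsilon X_j\quad(j\in[k]),\qquad\rho(x_{\omega_v})=\bar\phi(x_{\omega_v})\quad(v\notin I),
\]
and $\rho(x_p)=1$ for all other $p$. A framed prime $\omega$ is \emph{split} if $\rho(y_\omega)_J=0$ for all nonempty $J\subset[k]$, where in Case 1 we omit the condition for $J=[k]$.
\end{defn}

The map $\rho$ does not depend on $\omega_0$, and its image involves only the components $R_J$ with $J\subset[k]$. By \eqref{eq:expand} and the constancy of $\kappa$, we have
\begin{equation}\label{eq:rho}
\rho(y_{\omega_v})=\bar\phi(y_{\omega_v})\quad(v\notin I),\qquad\rho(y_{\omega_j^\varepsilon})\equiv\bar\phi(y_{\omega_j^\varepsilon})\bmod R^{(j)}.
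\end{equation}
Elements of $1+R^{(j)}$ commute with each other, and $(1\pm X_j)^p=1\pm pX_j$. So \eqref{eq:tame} and \eqref{eq:rho} give all the relations in Lemma \ref{lem:koch}, and \emph{$\rho$ factors through $\cG$}.

We apply Lemma \ref{lem:cube} to \eqref{eq:cyl}, for each fixed $\omega_0$. We take $f=\alpha_0e(T)$ and $s_J=\theta(y_{\omega_0})_J$, except that $s_{[k]}=0$ in Case 1. By \eqref{eq:expand}, we have $\partial_J(\theta(y_{\omega_0})_J)=\rho(y_{\omega_0})_J$. So the conditions $\partial_Js_J=0$ say precisely that $\omega_0$ is split. The cubes with a repeated prime or a prime in $\cE$ have negligible probability. After averaging over $\omega_0$, Proposition \ref{prop:char} is therefore reduced to the following statement. (When $k=0$, the cube is empty, $\rho$ is trivial, and the reduction is immediate.)

\begin{prop}\label{prop:last}
Uniformly over good cubes, $\E_{\omega_0}\bigl[\one(\omega_0\text{ is split})\,e(\partial_{[k]}T)\bigr]$ is negligible.
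\end{prop}

\section{Cancellation in the last prime}

In this section, we fix a good cube and prove Proposition \ref{prop:last}. We treat setting (b) in \S4.1. For setting (a), we describe in \S4.2 the effect of $\omega_0$ on the other Frobenius words, show in \S4.3 that it is governed by a field of bounded degree, and conclude in \S4.4.

\subsection{The Frobenius element of the last prime}

The term $i=0$ of \eqref{eq:T} contributes $\Lambda_0(\rho(y_{\omega_0}))$ to $\partial_{[k]}T$. Suppose that we are in Case 1. The image of $\rho$ surjects onto $Q$, so by taking a commutator of conjugates of the elements $1+X_j$, we see that it contains $1+[\gamma_1X_1,\dots,\gamma_kX_k]$. Since $\rho$ is unramified at $\ell$, there is an element
\begin{equation}\label{eq:z0}
z_0\in G_{\Q(\zeta_n)}\qquad\text{with}\qquad\rho(z_0)=1+[\gamma_1X_1,\dots,\gamma_kX_k].
\end{equation}
Left multiplication by $\rho(z_0)$ preserves the splitting condition. By \eqref{eq:case1}, it adds a nonzero constant to $\Lambda_0$.

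In setting (b), the other terms of $T$ vanish, because the indices $1,\dots,k$ and the small indices lie outside $U$. The index $0$ is huge. Proposition \ref{prop:last} then follows from Lemma \ref{lem:cheb}, applied to the field cut out by $\rho$ with $\zeta_n$ adjoined.

\subsection{The effect on the other primes}

For the rest of the section we are in setting (a), so $\ell$ is odd and $Q=1$. Let $M\subset R^{(0)}$ be the additive group spanned by $X_0$ and its iterated brackets with $X_1,\dots,X_k$. The group $G_\Q$ acts on $M$ by conjugation through $\rho$, with $1\pm X_j$ acting by $m\mapsto m\pm[X_j,m]$. The element $X_0$ generates $M$ as a module. In Case 1, we replace $M$ by its quotient $M/(M\cap R_I)$. In both cases, $y_\omega$ acts trivially on $M$ when $\omega$ is split. The order $q$ of $X_0$ kills $M$, and it divides both $n$ and $a_0-1$.

For a cocycle $c:F\to M$, define
\begin{equation}\label{eq:B}
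B(c):=\sum_{i\in[k]}\sum_{\varepsilon\in\{0,1\}}(-1)^\varepsilon\Lambda_i\bigl(c(y_{\omega_i^\varepsilon})\bigr)+\sum_s\Lambda_s\bigl(c(y_{\omega_s})\bigr).
\end{equation}
This makes sense in Case 1 too, since then $\Lambda_s=0$.

We use the framed generators at the primes of the cube. At any other prime $p$ we have $\rho(x_p)=1$, so the vanishing of a cocycle on the generator at $p$ does not depend on a framing. For a framed prime $\omega$ over a prime outside the cube, let $c_\omega$ be the cocycle which sends $x_\omega$ to $X_0$ and vanishes on the generators at all other primes. Then $w\mapsto(1+c_{\omega_0}(w))\rho(w)$ is the homomorphism obtained from $\rho$ by sending $x_{\omega_0}$ to $1+X_0$ (modulo $R_I$ in Case 1). Hence \eqref{eq:expand} and \eqref{eq:rho} give
\begin{equation}\label{eq:dT}
\partial_{[k]}T=\Lambda_0(\rho(y_{\omega_0}))+B(c_{\omega_0}).
\end{equation}

\begin{lemma}\label{lem:inv}
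Let $c:F\to M$ be a cocycle with $c(x_{\omega_j^\varepsilon})\in[X_j,M]$ for all $j,\varepsilon$, which vanishes on all other generators. Then $B(c)=0$.
\end{lemma}

\begin{proof}
In Case 1, first lift $c$ to a cocycle of the same kind with values in the original module. The homomorphism $(1+c)\rho$ sends $x_{\omega_j^\varepsilon}$ to $1+Z_j^\varepsilon$, where $Z_j^\varepsilon=(-1)^\varepsilon X_j+c(x_{\omega_j^\varepsilon})\in R^{(j)}$. We compute it by \eqref{eq:expand}, using that $\kappa$ is constant. The images of $y_{\omega_i^0}$ and $y_{\omega_i^1}$ agree modulo $R^{(i)}$, so the first sum in \eqref{eq:B} vanishes.

The image of $y_{\omega_s}$ is $\sum_{J\subset[k]}\sm_J(y_{\omega_s};\omega)(Z^0+Z^1)$, where $\omega$ is any vertex of the cube. Each $Z_j^0+Z_j^1$ lies in $[X_j,M]\subset R^{(0)}$, so the terms with $|J|\ge2$ vanish. Therefore $c(y_{\omega_s})=\sum_j\lk_{sj}(Z_j^0+Z_j^1)$. The map $\lambda_I$ takes the $I$-component of $Z_j^0+Z_j^1$ to the class of $[g_j,\gamma]$ for some $\gamma\in\Theta_k$. So the second sum in \eqref{eq:B} vanishes by \eqref{eq:link}.
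\end{proof}

\subsection{A governing field}

Let $\Sigma$ consist of $\ell$, the primes of the cube, and, in Case 2 only, the primes $p_s$ for small $s$. Let $M^*=\Hom(M,\overline\Q{}^\times)$, and put
\[
\cH:=H^1(G_{\Q,\Sigma},M^*),\qquad\cU:=\bigoplus_{p\in\Sigma}H^1_{\rm ur}(\Q_p,M).
\]
Here $G_{\Q,\Sigma}$ is the Galois group of the maximal extension unramified at the primes outside $\Sigma$, and an unramified class is one whose restriction to inertia is trivial. Write $\langle\,,\rangle$ for the sum of the local Tate pairings between $\cU$ and $\cH$. Evaluating local cocycles on the Frobenius elements given by the framings, formula \eqref{eq:B} defines a homomorphism $B:\cU\to\Q/\Z$. It is well defined, since by \eqref{eq:rho} each of its terms vanishes on coboundaries. Let $\cB\subset\cH$ be the annihilator of $\ker B$.

The group $\cB$ has bounded order. Indeed, $\ker B$ has index at most $q$, so the annihilator of $\cU$ has index at most $q$ in $\cB$. That annihilator consists of classes unramified outside $\ell$ and the primes of the cube. The number of such classes is bounded by d\'evissage and Kummer theory, because every composition factor of $M^*$ is the module of $\ell$th roots of unity.

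Let $L$ be the Galois extension of $\Q$ cut out by $\rho$, by $\zeta_n$, and by cocycles representing the elements of $\cB$. It has bounded degree and is unramified outside $\Sigma$.

Call a framed prime $\omega=(p,t,u)$ \emph{admissible} if it is split, $p\notin\Sigma$, and $p\equiv a_0\bmod n$. The corresponding decomposition group then acts trivially on $M$ and $M^*$. It has a homomorphism to $M$ sending the inertia generator $x_\omega$ to $X_0$ and $y_\omega$ to $0$. Local Tate pairing with this class defines $f_\omega\in\Hom(\cB,\Q/\Z)$. The classes in $\cB$ are unramified at $p$, so the formula for the tame symbol gives
\begin{equation}\label{eq:symbol}
f_\omega(b)=\iota\bigl(b(\Phi)(X_0)\bigr).
\end{equation}
Here $\Phi\in G_\Q$ is a Frobenius element at $p$ lifting the image of $y_\omega$ in $\cG$, and $\iota$ is an isomorphism from the $q$th roots of unity to $\frac1q\Z/\Z$. Multiplying $u$ by a unit divides $\iota$ by that unit.

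\begin{lemma}\label{lem:PT}
Let $\omega,\omega'$ be admissible and let $a\in\cU$. If $f_\omega=f_{\omega'}-\langle a,\cdot\rangle$ on $\cB$, then $B(c_\omega)=B(c_{\omega'})+B(a)$.
\end{lemma}

\begin{proof}
We may assume that the underlying primes $p,p'$ are distinct. Otherwise we compare both with a third admissible framed prime having the same functional as $\omega'$, which exists by \eqref{eq:symbol} and the Chebotarev density theorem.

The functionals $f_\omega$ and $f_{\omega'}$ are defined on all of $\cH$. Since $f_\omega-f_{\omega'}+\langle a,\cdot\rangle$ vanishes on $\cB$, we may change $a$ by an element of $\ker B$ so that it vanishes on $\cH$.

Put $\Sigma'=\Sigma\cup\{p,p'\}$. Poitou--Tate duality \cite[(8.6.10)]{NSW} says that a tuple of local classes at $\Sigma'$ comes from $H^1(G_{\Q,\Sigma'},M)$ if and only if it is orthogonal to $H^1(G_{\Q,\Sigma'},M^*)$. (The real place plays no role, as $\ell$ is odd.) If we allow the tuple to be changed by unramified classes at $p$ and $p'$, then it need only be orthogonal to $\cH$. We thus obtain a cocycle $c:G_{\Q,\Sigma'}\to M$ with local classes $a$ on $\Sigma$, and with $c(x_\omega)=X_0$ and $c(x_{\omega'})=-X_0$.

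This cocycle vanishes on inertia at $\ell$, so it factors through $\cG$ and pulls back to $F$. By construction $B(c)=B(a)$. Because $a$ is unramified, $c(x_{\omega_j^\varepsilon})$ lies in $[X_j,M]$, and $c$ vanishes on the generators at all primes other than $p$, $p'$ and those of the cube. So Lemma \ref{lem:inv} applies to $c-c_\omega+c_{\omega'}$, and the result follows.
\end{proof}

In particular, $B(c_\omega)$ depends only on $f_\omega$.

\subsection{Proof of Proposition \ref{prop:last}}

Lift the image of $t_0$ in $\cG$ to a Haar random element of $G_\Q$. Then $\Phi$ is a random conjugate of ${\rm Frob}_{p_0}$, and since $u_0$ is Haar distributed, $\iota$ is uniform and independent of $\Phi$. Lemma \ref{lem:cheb} applies to $L$: in Case 1 it is unramified at the small primes other than $\ell$, and in Case 2 the index $0$ is huge. So, up to a negligible error, we may take $\Phi$ uniform in a coset of $\Gal(L/\Q(\zeta_n))$.

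By \eqref{eq:dT}, \eqref{eq:symbol} and Lemma \ref{lem:PT}, the expression being averaged is a function of $(\Phi,\iota)$. It therefore suffices to find, for each $\iota$, an element $z\in G_{\Q(\zeta_n)}$ such that $\Phi\mapsto z\Phi$ preserves the splitting condition and adds a nonzero constant to \eqref{eq:dT}. Let $\delta\in G_\Q$ be a complex conjugation. Since $\ell$ is odd, $\rho(\delta)=1$, and so $\delta$ acts on $M^*$ by $-1$.

\smallskip
\noindent\emph{Case 1.} The element $z_0$ of \eqref{eq:z0} acts trivially on $M$ and $M^*$. Take $z=z_0\delta z_0\delta^{-1}$. For $b\in\cB$ we have $b(z)=b(z_0)+\delta b(z_0)=0$. So $f_{\omega_0}$, and hence $B(c_{\omega_0})$, is unchanged. On the other hand $\rho(z)=\rho(z_0)^2$. Thus the first term of \eqref{eq:dT} changes by twice the element \eqref{eq:case1}, which is nonzero since $\ell$ is odd.

\smallskip
\noindent\emph{Case 2.} Let $K$ be the field cut out by $\rho$ and $\zeta_n$. The element $\delta$ is central in $\Gal(K/\Q)$ and acts by $-1$, so $H^1(\Gal(K/\Q),M^*)=0$. Hence a nonzero $b\in\cB$ restricts to a nonzero homomorphism $G_K\to M^*$, whose image is a Galois submodule. Since $X_0$ generates $M$, this submodule does not annihilate $X_0$. It follows that the map
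\[
G_K\to\Hom(\cB,\Q/\Z),\qquad z\mapsto\bigl(b\mapsto\iota(b(z)(X_0))\bigr)
\]
is surjective. By \eqref{eq:rho}, the decomposition group at $p_{s_0}$ acts trivially on $M$. Let $a\in\cU$ be supported at $p_{s_0}$ and send Frobenius to $[X_0,\dots,X_k]$. Then $B(a)\ne0$ by \eqref{eq:case2}. Choose $z\in G_K$ mapping to $-\langle a,\cdot\rangle$. It leaves $\rho(\Phi)$ unchanged, and by Lemma \ref{lem:PT} it adds $B(a)$ to \eqref{eq:dT}.

\smallskip
This proves Proposition \ref{prop:last}, and with it Theorem \ref{thm:equi}. \qed

\section{The number of extensions with a given profile}

The \emph{profile} of a local datum $(g,y)$ for $\Gamma$ is the tuple $\nu=(\nu_a)_{a\in\cA}$, where $\nu_a$ is the empirical distribution on $\Gamma\times\Gamma$ of the pairs $(g_v,y_v)$ with $a_v=a$. We define $h_\Gamma(\nu)$ as in \eqref{eq:h}. Given the framings, a homomorphism unramified outside $N$ has a local datum, and hence a profile. In this section, we bound the number of surjections with any given profile, and then prove concentration near profiles at which all the $h_Q$ are positive.

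There are $\cL^{O(1)}$ profiles of local data. By Stirling's formula and the regularity of the box, each of them satisfies
\begin{equation}\label{eq:stirling}
|\Gamma|^{-|V|}\cdot\#\{\text{local data with profile }\nu\}=\exp\bigl((h_\Gamma(\nu)+o(1))\cL\bigr),
\end{equation}
uniformly in $\nu$. Combining this with Theorem \ref{thm:equi}(b) gives the following bound.

\begin{prop}\label{prop:first}
For any $\ell$, the expected number of surjections $G_\Q\to\Gamma$ unramified outside $N$ with profile $\nu$ is at most $\exp((h_\Gamma(\nu)+o(1))\cL)$.
\end{prop}

We return to the pair $(G,C)$. For a profile $\mu$ and $\eta>0$, let $\mathcal D_\eta$ be the set of local data in $\prod_v\cT_{a_v}$ whose profiles are within $\eta$ of $\mu$ in the supremum norm. Let $S_\eta$ be the number of surjections counted by $S(N)$ whose local data lie in $\mathcal D_\eta$. Put $m_\eta=|\mathcal D_\eta|\,|G|^{-|V|}$. By \eqref{eq:stirling},
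\begin{equation}\label{eq:meta}
m_\eta\ge\exp\bigl((h_G(\mu)-o(1))\cL\bigr).
\end{equation}

\begin{prop}\label{prop:second}
Let $\ell$ be odd, and suppose that each $\mu_a$ has full support on $\cT_a$. For every sufficiently small fixed $\eta$, we have $\E S_\eta\sim m_\eta$. If moreover $h_Q(\mu)>0$ for every nontrivial quotient $Q$ of $G$, then for every sufficiently small fixed $\eta$ we have $S_\eta/m_\eta\to1$ in probability.
\end{prop}

\begin{proof}
The set $\cT_1$ contains $C\times\{1\}$. So for small $\eta$ and large $X$, every element of $C$ is frequent in every datum of $\mathcal D_\eta$. The first claim follows from Theorem \ref{thm:equi}(a).

For the second, we show that $\E S_\eta^2\le(1+o(1))m_\eta^2$. A pair of data in $\mathcal D_\eta$ is a local datum for $G\times G$. By Theorem \ref{thm:equi}(a), the pairs whose frequent elements generate $G\times G$ contribute at most $(1+o(1))m_\eta^2$.

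Consider any other pair of surjections. Let $\Gamma\subset G\times G$ be its image, $\nu$ its profile, and $\mu',\mu''$ the two marginal profiles. We claim that
\begin{equation}\label{eq:gap}
h_\Gamma(\nu)\le2h_G(\mu)-c
\end{equation}
for small $\eta$ and large $X$, where $c>0$ depends only on $\mu$.

If $\Gamma\ne G\times G$, then by Goursat's lemma $\Gamma$ is a fiber product over a nontrivial quotient $Q$ of $G$, and $|\Gamma|=|G|^2/|Q|$. The image in $Q\times Q$ of a point in the support of $\nu_a$ is determined by either of its two projections. Hence
\[
\Ent(\nu_a)\le\Ent(\mu'_a)+\Ent(\mu''_a)-\Ent(\mu'_{a,Q}).
\]
Thus $h_\Gamma(\nu)\le h_G(\mu')+h_G(\mu'')-h_Q(\mu')$, and \eqref{eq:gap} follows by continuity.

Now suppose that $\Gamma=G\times G$. The set $C\times C$ generates $G\times G$, because $(g,g')(g,g'^{-1})=(g^2,1)$ and $\ell$ is odd. So some element of $C\times C$ is not frequent. Then $\nu_1$ gives mass $o(1)$ to a point at which $\mu'_1\times\mu''_1$ has mass bounded below. By Pinsker's inequality, $\Ent(\mu'_1)+\Ent(\mu''_1)-\Ent(\nu_1)$ is bounded below by a positive constant. Subadditivity of entropy for the other $a$ again gives \eqref{eq:gap}.

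By Proposition \ref{prop:first}, \eqref{eq:meta} and \eqref{eq:gap}, these remaining pairs contribute $o(m_\eta^2)$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Proof of the main results}

The number $S(N)$ does not depend on the framings. By Lemma \ref{lem:boxes} and a diagonal argument, it suffices to prove each assertion with probability $1-o(1)$, uniformly over regular boxes. On such a box, $\log\log N=\cL+O(1)$ and
\[
\Mass(N)=|G|^{-|V|}\prod_{v\in V}|\cT_{a_v}|=\exp\bigl((h_G(\mu^*)+o(1))\cL\bigr).
\]
Here we use that $\cT_p=\{1\}\times G$ for any $p\mid N$ with $p\not\equiv1\bmod\ell$. The functions $h_Q$ are continuous and concave on the compact space of profiles, and $\mu^*$ is the unique point at which $h_G$ is maximal.

\begin{proof}[Proof of Theorem \ref{order}]
(a) Fix $\eta>0$. By Proposition \ref{prop:first}, with probability $1-o(1)$ there is no surjection onto a quotient $Q$ of $G$ which is unramified outside $N$ and whose profile has $h_Q<-\eta$. In that event, every surjection counted by $S(N)$ has its profile in the set
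\[
\{\mu:h_Q(\mu)\ge-\eta\text{ for all }Q\}.
\]
If the constraints defining $\xi(G,C)$ cannot be satisfied, then by compactness this set is empty for small $\eta$, and so $S(N)=0$. Otherwise let $\xi_\eta$ be the maximum of $h_G$ on it. Proposition \ref{prop:first} and Markov's inequality give $S(N)\le\exp((\xi_\eta+\eta)\cL)$ with probability $1-o(1)$. By compactness, $\xi_\eta\to\xi(G,C)$ as $\eta\to0$.

(b) Let $z\in C$ be central with $z^\ell=1$. Let $\mu^0_a$ be the uniform measure on $\{z\}\times G\subset\cT_a$, so that $h_Q(\mu^0)=0$ for all $Q$. If $Q\ne1$, then the image of $C$ in $Q$ is not a single element, since it generates $Q$, it is closed under inversion, and $\ell$ is odd. Therefore $\mu^*_{1,Q}$ gives positive mass to a point outside the support of $\mu^0_{1,Q}$. It follows that
\[
h_Q\bigl((1-t)\mu^0+t\mu^*\bigr)\ge ct\log(1/t)-O(t)
\]
for some $c>0$. Taking $t$ small, we obtain a profile $\mu^\dagger$ of full support with $h_Q(\mu^\dagger)>0$ for all $Q\ne1$. In particular, $\xi(G,C)>0$.

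Now let $\mu$ attain the maximum $\xi(G,C)$. By concavity, $\mu^t=(1-t)\mu+t\mu^\dagger$ satisfies the hypotheses of Proposition \ref{prop:second} for $0<t\le1$. With \eqref{eq:meta}, this gives $S(N)\ge\exp((h_G(\mu^t)-o(1))\cL)$ with probability $1-o(1)$. Letting $t\to0$ and using (a) proves the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a), apply Proposition \ref{prop:second} to $\mu^*$. The law of large numbers gives $m_\eta\sim\Mass(N)$. The profiles at distance more than $\eta$ from $\mu^*$ have $h_G\le h_G(\mu^*)-c$ for some $c=c(\eta)>0$. So Proposition \ref{prop:first} gives $\E[S(N)-S_\eta]=o(\Mass(N))$, and (a) follows.

In (b), the profile $\mu^*$ lies outside the closed set defining $\xi(G,C)$. So either that set is empty or $\xi(G,C)<h_G(\mu^*)$. Theorem \ref{order}(a) gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nilp}]
A surjection onto $G$ is a tuple of surjections onto the groups $G_\ell$. The squarefree integers prime to $|G|$ have positive density, so we may apply Theorem \ref{order}(b) to each pair $(G_\ell,G_\ell)$ and multiply.
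\end{proof}

\begin{remark}
For odd $\ell$, the first moment computation above shows that $\E S(N)\sim\Mass(N)$ on every regular box, whatever the signs of the $h_Q(\mu^*)$. In the situation of Theorem \ref{main}(b), the product of local masses is thus still the correct mean. However, this mean is carried by a vanishing proportion of the box.
\end{remark}

We finish by checking the examples. In the first three, $C$ is the set of elements of order $\ell$. In all four, $\cT_a$ is the same for every $a\in\cA$, and $m=|\cT_a|/|G|$ is the number of conjugacy classes in $C$. Under $\mu^*$, the class of $g$ is uniform and $y$ is uniform in the centralizer of $g$.

\begin{enumerate}
\item Let $G$ be the Heisenberg group of order $\ell^3$ with $\ell$ odd, so that $m=\ell^2+\ell-2$. For $Q=G$, $C_\ell^2$ and $C_\ell$, the largest atom of $\mu^*_{a,Q}$ is $1/(m\ell^3)$, $1/(m\ell)$ and $(\ell^2-1)/(m\ell)$, respectively. Each is less than $1/|Q|$, so $h_Q(\mu^*)>0$.

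\item Let $G=\F_3^6\rtimes C_3$, where a generator of $C_3$ acts by three Jordan blocks of size $2$. Then $m=314$. For the quotient $Q=C_3$ by $\F_3^6$, the measure $\mu^*_{a,Q}$ has one atom of mass $728/942$, two of mass $26/942$, and six of mass $27/942$. Its entropy is $1.008\ldots<\log3$.

\item Let $G=C_2^3\wr C_2$, so that $m=36$. For the quotient $Q=C_2$ by the base group, the atoms are $63/72$, $7/72$, $1/72$ and $1/72$. The entropy is $0.46\ldots<\log2$.

\item Let $G$ be the free group of class $2$ and exponent $3$ on four generators, and let $C$ consist of the conjugates of the generators and their inverses. Then $m=8$. The image of $\cT_a$ in $G^{\rm ab}\times G^{\rm ab}$ has $24<|G^{\rm ab}|$ elements, so $h_{G^{\rm ab}}(\mu)<0$ for every profile. Thus $S(N)=0$ for almost all $N$, although $\Mass(N)=\prod_{p\mid N}8$.
\end{enumerate}

\end{document}
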